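# A short proof of the Guihéneuf–Militon ellipticity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guihéneuf and Militon characterized the torus homeomorphisms that act elliptically on the fine curve graph by bounded deviation in a rational direction. We give a short proof. Its main step uses only the fact that a left-to-right path and a bottom-to-top path in a rectangle meet. This yields a tree, and the theorem follows because a bounded set in a tree has a centre. The same argument characterizes all subgroups of $\mathrm{Homeo}(\mathbb T^2)$ with bounded orbits.

## 1. Introduction

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $G=\mathrm{Homeo}(\mathbb T^2)$. The vertices of the *fine curve graph* $C^\dagger(\mathbb T^2)$ are the essential simple closed curves. Two curves are adjacent if they have at most one common point. This graph is connected [BHW], and we write $d$ for its distance. An element of $G$ is *elliptic* if its orbits in the graph are bounded.

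A homeomorphism $f$ has *bounded deviation from* $v\ne0$ if, for some lift $\tilde f$ and some $\rho\in\mathbb R^2$,
$$\sup_{n\ge0,\ z\in\mathbb R^2}\big|\langle \tilde f^n(z)-z-n\rho,\,v\rangle\big|<\infty .$$

**Theorem 1** (Guihéneuf–Militon [GM]). *A homeomorphism $f\in G$ is elliptic if and only if some power $f^r$, $r\ge1$, has bounded deviation from some $v\in\mathbb Q^2\setminus\{0\}$. If $f$ is homotopic to the identity, to a Dehn twist or to a linear Anosov map, the equivalence holds with $r=1$.*

As in [GM], Dehn twists include their nonzero powers. The statement in [GM] omits $r$, but a power is needed in every other homotopy class (Section 7). For example, $-\mathrm{id}$ is elliptic and has bounded deviation from no direction.

**Previous work.** Bowden, Hensel and Webb [BHW] introduced the graph and proved that it is Gromov hyperbolic. Bowden, Hensel, Mann, Militon and Webb [BHMMW] characterized the elements of $G$ that act hyperbolically. They also showed that a rotation set which is a segment of irrational slope forces a parabolic action, and they gave the estimate behind the "if" part of Theorem 1.

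To my knowledge, the only earlier argument for the "only if" part is that of [GM]. It has four stages:

1. convexity of the rescaled limits of $\tilde f^n([0,1]^2)$, following Misiurewicz and Ziemian [MZ];
2. a non-ellipticity criterion, using branched covers and irrational lines on square-tiled surfaces, with three lemmas from [BHMMW];
3. an analysis of the possible directions of the limit sets;
4. a separate geometric argument for the case where all limit sets lie in one rational line.

**What is new.** We replace all four stages by one elementary lemma (Lemma 3) and the centre of a tree. The argument treats all homotopy classes at once. It uses no rotation sets, branched covers or Gromov hyperbolicity, and no result of [GM] or [BHMMW]. It applies to arbitrary subgroups (Theorem 2), a statement I have not seen elsewhere. It also avoids a lemma in stage 2 that is false as stated in the arXiv version of [GM] (Section 7).

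**The idea.** A homeomorphism that moves the horizontal circle a bounded distance in the graph is a product of boundedly many factors. Each factor is either "bounded" or "almost preserves height". For sequences of homeomorphisms, these two kinds of factors generate an amalgamated free product. A subgroup of bounded word length in an amalgam is conjugate into one of the two factor groups.

This last principle is Serre's [S, §I.4.3], and we reprove the case we need. Lemma 3 is in the spirit of the classical ping-pong argument for large Dehn twists. Hensel and Le Roux [HL] study large twisting in the fine curve graph by other methods.

**Tools.** We use a nonprincipal ultrafilter and three classical facts of surface topology.

- **(T1)** In a closed rectangle, a path from the left side to the right side meets every path from the bottom to the top.
- **(T2)** $G$ acts transitively on essential simple closed curves. It also acts transitively on ordered pairs of such curves that meet in exactly one point and cross there. This is the change of coordinates principle [FM, §1.3], valid for topological curves by the Schoenflies theorem.
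- **(T3)** Each component of the intersection of two bounded Jordan domains in the plane is a Jordan domain (Kerékjártó; see [CK, §2]). This is needed only for the easy direction.

## 2. Two families of homeomorphisms

Write $x,y$ for the coordinate functions on $\mathbb R^2$, and let $D=[0,1]^2$. The *width* and *height* of a set $X\subset\mathbb R^2$ are the diameters of $x(X)$ and $y(X)$.

Each $g\in G$ has a matrix $A_g\in GL_2(\mathbb Z)$ such that every lift satisfies $\tilde g(z+m)=\tilde g(z)+A_gm$ for $m\in\mathbb Z^2$. Thus $\tilde g-A_g$ is $\mathbb Z^2$-periodic, hence bounded. We use the Euclidean norm, so $\|A_g^{-1}\|=\|A_g\|$.

For $C\ge1$ define two subsets of $G$, both increasing with $C$.

- $g\in B_C$ if $\|A_g\|\le C$ and some lift satisfies $|\tilde g(z)-A_gz|\le C$ for all $z$.
- $g\in H_C$ if some lift and some sign $\varepsilon=\pm1$ satisfy $|y(\tilde g(z))-\varepsilon y(z)|\le C$ for all $z$.

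**Theorem 2.** *A subgroup $\Gamma\le G$ has bounded orbits in $C^\dagger(\mathbb T^2)$ if and only if, for some $C$, a conjugate of $\Gamma$ is contained in $B_C$ or in $H_C$.*

We record three simple properties.

**(a)** $H_C^{-1}=H_C$ and $H_CH_C\subset H_{2C}$. Both $B_C^{-1}$ and $B_CB_C$ lie in $B_{2C^2}$. This is the triangle inequality.

**(b)** If $g\in H_C$, then $y\circ A_g=\varepsilon y$, because the difference is a bounded linear form. So $A_g$ is upper triangular. Conversely, if $g\in B_C$ and $A_g$ is upper triangular, then $g\in H_C$.

**(c)** If $\operatorname{diam}\tilde g(D)\le\delta$, then $g\in B_{3\delta+2}$. Indeed, the columns of $A_g$ are differences of points of $\tilde g(D)$, so they have length at most $\delta$. For a lift with $\tilde g(0)\in D$, the periodic map $\tilde g-A_g$ is then bounded on $D$ by $\sqrt2+\delta+2\delta$.

## 3. The tree

Fix a nonprincipal ultrafilter on $\mathbb N=\{1,2,\dots\}$. Say that a property holds for *almost all* $n$ if it holds on a set in the ultrafilter. A sequence $t_n\ge0$ is *bounded* if, for some $C$, we have $t_n\le C$ for almost all $n$. Otherwise it *tends to infinity*: for every $C$, we have $t_n>C$ for almost all $n$. The ultrafilter serves only to provide this dichotomy.

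In the group $G^{\mathbb N}$ of all sequences, let
$$\begin{aligned}
\mathcal B&=\{(g_n):\ \text{for some } C,\ g_n\in B_C\text{ for almost all }n\},\\
\mathcal H&=\{(g_n):\ \text{for some } C,\ g_n\in H_C\text{ for almost all }n\}.
\end{aligned}$$
These are subgroups by (a).

A *needle* is a sequence $X=(X_n)$ of nonempty compact path-connected subsets of $\mathbb R^2$ whose heights are bounded and whose widths tend to infinity. Lifts, images and inclusions of sequences are taken term by term. The choice of lifts will not matter, since translating the terms of a needle gives a needle.

If $h\in\mathcal H\setminus\mathcal B$, then $\tilde h(D)$ is a needle. Its heights are bounded because $h\in\mathcal H$, and its diameters tend to infinity by (c).

**Lemma 3.** *Let $X$ be a needle, $b\in\mathcal B\setminus\mathcal H$ and $h\in\mathcal H\setminus\mathcal B$. Then $\tilde h\tilde b(X)$ contains a needle.*

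*Proof.* Since $h^{-1}\in\mathcal H\setminus\mathcal B$, the sequence $Y=\tilde h^{-1}(D)$ is a needle. Let $W_n$ be the width of $Y_n$. We will find a bounded piece of $\tilde b(X)$ that meets two far apart integer translates of $Y$.

Choose $C\ge 1$ such that, for almost all $n$, we have $b_n\in B_C$ and $h_n\in H_C$, and $X_n$ and $Y_n$ have height at most $C$. Put
$$R=C^2+3C+1,\qquad M=C(R+C)+2C .$$
For almost all $n$ the following also hold:

- $X_n$ has width at least $R$, and $W_n\ge M+3$;
- the lower left entry of $A_{b_n}$ is a nonzero integer, by (b) and because $b\notin\mathcal H$.

Fix an $n$ with all these properties, and drop it from the notation.

*Step 1: a bounded path that is taller than $Y$.* Follow a path in $X$ from a leftmost point to a rightmost point, and stop when its width reaches $R$. Call the resulting path $\sigma$, and let $\tau=\tilde b(\sigma)$. For $z,z'\in\sigma$, the vector $\tilde b(z)-\tilde b(z')$ is within $2C$ of $A_b(z-z')$. Hence $\operatorname{diam}\tau\le M$. Taking $z,z'$ with $x(z)-x(z')=R$ gives
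$$\operatorname{height}(\tau)\ge R-C^2-2C=C+1 .$$

*Step 2: crossing.* By Step 1 there is an integer $k$ with $y(Y)+k\subset y(\tau)$. The real numbers $j$ with $x(\tau)\subset x(Y)+j$ form an interval of length at least $W-M$. This interval contains integers $j_1,j_2$ with $j_2-j_1\ge W-M-2$.

For $i=1,2$, both $Y+(j_i,k)$ and $\tau$ lie in the rectangle
$$\big(x(Y)+j_i\big)\times y(\tau).$$
The first joins its left and right sides, and the second joins its bottom and top. By (T1), they meet.

*Step 3: apply $\tilde h$.* It follows that $\tilde h(\tau)$ meets both squares $D+A_h(j_i,k)$. By (b) we have $A_h(1,0)=(\pm1,0)$, so $\tilde h(\tau)$ has width at least $W-M-3$. Since $h\in H_C$, its height is at most $M+2C$.

The constants $C$ and $M$ do not depend on $n$, while $W_n$ tends to infinity. So the sets $\tilde h_n(\tau_n)$ form a needle contained in $\tilde h\tilde b(X)$. For the excluded indices, take any single point of $\tilde h_n\tilde b_n(X_n)$. ∎

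Let $\mathcal T$ be the simple bipartite graph with vertex set $G^{\mathbb N}/\mathcal B\sqcup G^{\mathbb N}/\mathcal H$, in which a coset of $\mathcal B$ and a coset of $\mathcal H$ are adjacent when they intersect. The group $G^{\mathbb N}$ acts on $\mathcal T$ by left multiplication.

**Corollary 4.** *Every component of $\mathcal T$ is a tree.*

*Proof.* Suppose that $P_1,\dots,P_{2k}$ is an embedded cycle, with indices modulo $2k$ and $P_1$ a coset of $\mathcal B$. Choose $u_i\in P_{i-1}\cap P_i$. The element $u_i^{-1}u_{i+1}$ lies in the subgroup of which $P_i$ is a coset. It does not lie in the other subgroup, because $P_{i-1}\ne P_{i+1}$. Multiplying these elements gives
$$b_1h_1\cdots b_kh_k=1,\qquad b_i\in\mathcal B\setminus\mathcal H,\quad h_i\in\mathcal H\setminus\mathcal B .$$

Start with the needle $\tilde h_k(D)$ and apply Lemma 3 repeatedly. This shows that
$$(\tilde h_1\tilde b_2)\cdots(\tilde h_{k-1}\tilde b_k)\,\tilde h_k(D)$$
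contains a needle. But this is the image of $D$ under a lift of $b_1^{-1}\in\mathcal B$, so its diameters are bounded. This is a contradiction. ∎

## 4. Proof of Theorem 2: "only if"

Let $\alpha\subset\mathbb T^2$ be the circle $y=0$, and let $s\in B_1$ be the map $s(x,y)=(y,x)$.

**Lemma 5.** *If $d(\alpha,g\alpha)\le K$ for an integer $K\ge1$, then $g\in\big(H_3\{1,s\}H_3\big)^K$.*

*Proof.* Suppose first that $g\alpha$ equals $\alpha$, is disjoint from it, or touches it at one point without crossing. Then some lift $\tilde g$ maps $\mathbb R\times\{0\}$ into the strip $S=\mathbb R\times[0,1]$. Hence $A_g$ is upper triangular, say $y\circ A_g=\varepsilon y$.

The function $y\circ\tilde g$ is open and $1$-periodic in $x$. It therefore attains its extrema over $S$ on $\partial S$, where its values lie in $[-1,2]$. So the $\mathbb Z^2$-periodic function $y\circ\tilde g-\varepsilon y$ is bounded by $3$, and $g\in H_3$.

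Suppose next that $g\alpha$ meets $\alpha$ once and crosses it. By (T2), some $u\in G$ maps $(\alpha,s\alpha)$ to $(\alpha,g\alpha)$. Both $u$ and $su^{-1}g$ preserve $\alpha$, so $g=u\,s\,(su^{-1}g)\in H_3sH_3$. This settles $K=1$.

In general, use (T2) to write a path from $\alpha$ to $g\alpha$ as $g_0\alpha,\dots,g_K\alpha$, with repetitions allowed, $g_0=1$ and $g_K=g$. Apply the case $K=1$ to each $g_{i-1}^{-1}g_i$. ∎

Now suppose that $d(\alpha,g\alpha)\le K$ for all $g\in\Gamma$. By Lemma 5, applied term by term, every element of the group $\Gamma^{\mathbb N}$ is a product of $3K$ elements of $\mathcal B\cup\mathcal H$. Each factor moves the vertex $\mathcal B$ of $\mathcal T$ a distance at most $2$. So the $\Gamma^{\mathbb N}$-orbit $O$ of this vertex is a bounded subset of a tree.

All segments of maximal length with endpoints in $O$ have the same midpoint. Otherwise, suitable halves of two of them, together with the segment between their midpoints, would form a longer one. This midpoint is a vertex, since distances in $O$ are even, and it is fixed by $\Gamma^{\mathbb N}$.

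Suppose that the fixed vertex is $u\mathcal H$, where $u=(u_n)$. Then $u^{-1}\Gamma^{\mathbb N}u\subset\mathcal H$. We claim that
$$u_n^{-1}\Gamma u_n\subset H_n\quad\text{for some }n.$$
If not, choose for every $n$ an element $g_n\in\Gamma$ with $u_n^{-1}g_nu_n\notin H_n$. For each $C$, only finitely many of these conjugates lie in $H_C$. Thus $g=(g_n)$ satisfies $u^{-1}gu\notin\mathcal H$, a contradiction.

If the fixed vertex is $u\mathcal B$, the same argument gives $u_n^{-1}\Gamma u_n\subset B_n$ for some $n$. ∎

## 5. Proof of Theorem 2: "if"

It suffices to bound $d(\alpha,g\alpha)$ on $H_C$ and on $B_C$, for each integer $C$. The bound on $H_C$ is essentially [BHMMW, Lemma 4.5]. We include a direct proof.

Let $g\in H_C$. Precomposing with $(x,y)\mapsto(x,-y)$ does not change $g\alpha$, so we may assume $\varepsilon=1$. Then $g$ has a lift $\hat g$ to the cylinder $\mathbb R/\mathbb Z\times\mathbb R$ that changes $y$ by at most $C$ and commutes with $T(x,y)=(x,y+1)$.

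Add the lower end $o$ to the cylinder to obtain a plane, and let $U_t=\{y<t\}\cup\{o\}$. Put $N=4C+2$. For $0\le j\le N$, let $V_j$ be the component containing $o$ of
$$\hat g(U_{j/N})\cap U_{-C+j/2}.$$
By (T3), $V_j$ is a Jordan domain. The definition gives
$$V_0=U_{-C},\qquad V_N=\hat g(U_1),\qquad \overline{V_j}\subset V_{j+1},\qquad \overline{V_{j+1}}\subset T(V_j).$$
So the curves $\partial V_j$ project to essential simple closed curves of $\mathbb T^2$, and consecutive ones are disjoint. The first is $\alpha$ and the last is $g\alpha$. Hence $d(\alpha,g\alpha)\le4C+2$.

If $g\in B_C$, then $A_g^{-1}g\in H_{C^2}$, so
$$d(\alpha,g\alpha)\le d(\alpha,A_g\alpha)+4C^2+2 .$$
Only finitely many matrices $A_g$ occur, so this is bounded on $B_C$. ∎

## 6. Proof of Theorem 1

Both conditions in Theorem 1 are invariant under conjugation in $G$. This is clear for ellipticity. For bounded deviation, let $u\in G$ and $z=\tilde u(w)$. Then
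$$\tilde u\tilde f^n\tilde u^{-1}(z)-z=A_u\big(\tilde f^n(w)-w\big)+O(1)$$
uniformly in $n$ and $z$. So conjugation replaces $\rho$ by $A_u\rho$ and $v$ by $(A_u^{-1})^{\mathsf T}v$.

**Bounded deviation implies ellipticity.** Suppose that $f^r$ has bounded deviation from a rational $v$. After rescaling $v$ and conjugating by a matrix in $GL_2(\mathbb Z)$, we may assume $v=(0,1)$. Subtracting suitable integer vectors from the lifts shows that all $f^{rn}$ with $n\ge0$ lie in a single $H_C$. By (a), so do their inverses. By Theorem 2, $f^r$ is elliptic. Each orbit of $f$ is a union of $r$ orbits of $f^r$, so $f$ is elliptic.

**Ellipticity implies bounded deviation.** Suppose that $f$ is elliptic. By Theorem 2, after conjugating we may assume that $\langle f\rangle$ lies in $B_C$ or in $H_C$.

- In the first case $A_f$ has finite order. Let $r$ be this order.
- In the second case $y\circ A_f=\varepsilon y$. Let $r\in\{1,2\}$ be the order of $\varepsilon$.

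In both cases, by (b), every power of $f^r$ lies in $H_C$ with sign $+1$. If $f$ is homotopic to the identity or to a Dehn twist, then $A_f$ is unipotent, and $r=1$ in both cases.

We finish with the classical rotation number argument. Let $F$ be a lift of $f^r$. For each $n\ge1$ there is an integer $a_n$ such that
$$|y(F^n(z))-y(z)-a_n|\le C\quad\text{for all }z.$$
Cut an orbit segment of length $mn$ into $m$ pieces of length $n$, and also into $n$ pieces of length $m$. Comparing the two gives
$$|ma_n-na_m|\le(m+n)C .$$
So $(a_m/m)$ is a Cauchy sequence, and its limit $\lambda$ satisfies $|a_n-n\lambda|\le C$ for all $n$. Therefore
$$|y(F^n(z))-y(z)-n\lambda|\le2C\quad\text{for all }n\ge0\text{ and all }z.$$
This says that $f^r$ has bounded deviation from $(0,1)$.

**The Anosov case.** If $f^r$ has bounded deviation from $v$, then the linear form $z\mapsto\langle A_f^rz-z,v\rangle$ is bounded, so $(A_f^r)^{\mathsf T}v=v$. When $A_f$ is Anosov, this is impossible for every $r\geq 1$. Then $f$ has bounded deviation from no direction and, by the above, is not elliptic. So the equivalence again holds with $r=1$. ∎

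## 7. Two remarks on [GM]

Neither remark is used in the proofs above.

**The power is necessary in all remaining classes.** Let $A\in GL_2(\mathbb Z)$ be neither unipotent nor Anosov.

If $\det A=1$, then $A$ has a unipotent power but no eigenvalue $1$. The linear map $A$ is therefore elliptic and has bounded deviation from no direction.

If $\det A=-1$, then $A(x,y)=(x+ky,-y)$ in a suitable basis of $\mathbb Z^2$. The map $f(x,y)=(x+ky+\cos2\pi y,\,-y)$ preserves $\alpha$, so it is elliptic. Since $f^2(x,y)=(x+2\cos2\pi y,\,y)$, only a vertical $v$ could give bounded deviation for $f$. But a vertical $v$ satisfies $A^{\mathsf T}v=-v$, so it does not.

**The non-ellipticity criterion.** The proof of this criterion relies on the first lemma of Section 3 of [GM]. (I refer to the arXiv version and have not compared the journal version.) That lemma asserts that two simple paths in $\mathbb T^2$ which are homotopic with fixed endpoints remain so in the complement of a suitable point.

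For a counterexample, take $\theta$ irrational and
$$\gamma_1(t)=\big((\theta+3)t,\ t\big),\qquad \gamma_2(t)=\big(\theta t+\tfrac{15}{2}\sin^2\pi t,\ t\big),\qquad 0\le t\le\tfrac52 .$$
These paths have the same endpoints and project to simple paths in $\mathbb T^2$. The signed horizontal gap between them increases by $3$ from height $t$ to height $t+1$. So for each $t\in(0,1]$, it exceeds $1$ in absolute value at one of these two heights. Every $p\in\mathbb T^2$ therefore has a lift around which $\gamma_1\gamma_2^{-1}$ has winding number $\pm1$, and no homotopy between the projected paths can avoid $p$.

The criterion itself is true, and it follows from Theorem 1. If $f$ is elliptic, the sets $\tilde f^n(D)$ lie in strips of bounded thickness with one fixed rational direction. Any limit of translates of these sets, rescaled by factors tending to $0$, then lies in a line of that direction. So it contains no segment of irrational slope.
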